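\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The perfect $2$-matching polytope of a large complete graph has
diameter three or four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The assignment polytope and the perfect matching polytope of a complete
graph have diameter at most $2$. We show that this property does not
extend to $2$-factors: for every large $n$ there are two Hamiltonian
cycles of $K_n$ at distance at least $3$ in the perfect $2$-matching
polytope. The proof counts the closed trails of a transition system in
the quartic graph formed by the two cycles. It follows that the
conjecture of Gr\"otschel and Padberg on the symmetric travelling
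salesman polytope cannot be proved using only edges of the
$2$-matching polytope. We also lower the upper bound of Rispoli and
Cosares on the diameter of the $2$-matching polytope from $6$ to $4$,
for $n\geq 200$. For large even $n$, the maximum distance between two
Hamiltonian cycles is exactly $3$.

\vspace{0.2cm}\noindent {\bf Keywords:} $2$-factors, Hamiltonian
cycles, diameter of a polytope, quartic graphs, transition systems.

\vspace{0.2cm}\noindent {\bf MSC 2020:} 52B05, 05C70, 05C45, 90C57.
\end{abstract}

\section{Introduction.}\label{intro}

A \emph{$2$-factor} (or \emph{perfect $2$-matching}) of the complete
graph $K_n$ is a set of edges covering every vertex exactly twice. The
convex hull of the incidence vectors of the $2$-factors is the
\emph{perfect $2$-matching polytope}, denoted here by $\mathcal M_n$.
Two $2$-factors are \emph{adjacent} if they are the ends of an edge of
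$\mathcal M_n$. The words distance and diameter refer to the graph
defined by this relation.

Several classical polytopes have diameter at most $2$. This was proved
by Balinski and Russakoff \cite{BR} for the assignment polytope, and by
Padberg and Rao \cite{PR} for the perfect matching polytope of $K_n$
and for the asymmetric travelling salesman polytope. Gr\"otschel and
Padberg \cite{GP} conjectured the same bound for the symmetric
travelling salesman polytope, the convex hull of the Hamiltonian cycles
of $K_n$.

Two Hamiltonian cycles that are adjacent in $\mathcal M_n$ are also
adjacent in the travelling salesman polytope, and adjacency in
$\mathcal M_n$ is easy to describe (see \cite{Ri}). Rispoli and Cosares
\cite{RC} used this approach to bound the diameter of the symmetric
travelling salesman polytope by $4$. For $\mathcal M_n$ itself they
obtained the following.

\begin{theorem}[Rispoli and Cosares, \cite{RC}]\label{th_RC}
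The diameter of $\mathcal M_n$ is at most $6$ for every $n\geq 3$.
\end{theorem}

As far as we know, this bound has not been improved, and it has not
been decided whether $\mathcal M_n$ has diameter $2$ like the polytopes
above. We answer the latter question in the negative and we improve the
bound.

\begin{theorem}\label{th_main}
For every sufficiently large $n$, the diameter of $\mathcal M_n$ is $3$
or $4$. More precisely:
\begin{enumerate}
\item[(a)] if $n$ is sufficiently large, then $K_n$ has two Hamiltonian
cycles at distance at least $3$ in $\mathcal M_n$;
\item[(b)] if $n\geq 200$, then any two $2$-factors are at distance at
most $4$;
\item[(c)] if $n\geq 200$ is even, then any two Hamiltonian cycles are
at distance at most $3$.
\end{enumerate}
\end{theorem}

We do not determine which of the two values is the diameter.

In Section \ref{sec_adjacency} we collect the facts on adjacency that
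we need. In Section \ref{sec_transitions} we show that a common
neighbour of two disjoint $2$-factors gives a transition system with
many closed trails in their union. In Section \ref{sec_example} we
construct two Hamiltonian cycles whose union has no such system. The
paths needed for (b) and (c) are constructed in Section
\ref{sec_paths}.

\section{Adjacent $2$-factors and closed trails.}\label{sec_adjacency}

Let $F$ and $F'$ be distinct $2$-factors and let
$D=F\bigtriangleup F'$. We call $F\setminus F'$ and $F'\setminus F$ the
two \emph{sides} of $D$. A subset of $D$ is \emph{balanced} if at every
vertex it has as many edges of one side as of the other. The set $D$ is
balanced, so its degrees are $0$, $2$ or $4$. The following lemma is
standard (compare \cite{Ri}); we include the short proof.

\begin{lemma}\label{lemma_adjacency}
If $F$ and $F'$ are adjacent, then the only balanced subsets of $D$ are
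$\emptyset$ and $D$. If $D$ is a cycle, then $F$ and $F'$ are adjacent.
\end{lemma}

\begin{proof}
Let $A$ be a balanced subset other than $\emptyset$ and $D$. Then
$F\bigtriangleup A$ and $F'\bigtriangleup A$ are $2$-factors different
from $F$ and $F'$, and their incidence vectors have the same sum as
those of $F$ and $F'$. Hence $F$ and $F'$ are not adjacent.

Assume that $D$ is a cycle. The $2$-factors containing $F\cap F'$ and
contained in $F\cup F'$ are the vertices of a face of $\mathcal M_n$.
Each of them consists of $F\cap F'$ and one of the two perfect
matchings of $D$. Hence the face is the segment joining $F$ and $F'$.
\end{proof}

A \emph{transition system} of a graph with even degrees is a partition,
at every vertex, of the incident edges into pairs, called
\emph{transitions}. Following the transitions, we decompose the edge
set into closed trails. The \emph{natural system} of $D$ pairs the two
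edges at each vertex of degree $2$, and pairs the edges of the same
side at each vertex of degree $4$.

\begin{lemma}\label{lemma_trails}
Let $F$ and $F'$ be adjacent and let $k$ be the number of vertices of
degree $4$ in $D$. Then the edges of $D$ form a connected graph, and
the natural system of $D$ has $k+1$ closed trails.
\end{lemma}

\begin{proof}
At every vertex pair edges of different sides. The resulting closed
trails alternate between the sides, so they are balanced. By Lemma
\ref{lemma_adjacency} there is only one of them, say $T$. In particular
$D$ is connected.

A vertex $v$ of degree $4$ cuts $T$ into two closed subtrails. Neither
is balanced, so both have odd length, and each of them begins and ends
with edges of the same side. Thus cutting $T$ at $v$ amounts to
adopting the natural transitions at $v$.

Suppose that two vertices $v$, $w$ of degree $4$ occur on $T$ in the
cyclic order $v,w,v,w$. Let $T_1,T_2,T_3,T_4$ be the consecutive
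subtrails between these occurrences. Since $|T_1|+|T_2|$ is odd, $T_1$
and $T_3$ leave $v$ by edges of different sides. Since $|T_2|+|T_3|$ is
odd, they reach $w$ by edges of different sides. Then $T_1\cup T_3$ is
balanced, a contradiction.

We can therefore cut at the $k$ vertices one after the other, and the
two occurrences of the next vertex always lie on the same closed trail.
Each cut increases the number of closed trails by one.
\end{proof}

\section{Common neighbours and transitions in a quartic
graph.}\label{sec_transitions}

Let $F_1$ and $F_2$ be edge-disjoint $2$-factors. Their union $W$ is a
quartic graph. We color $F_1$ blue and $F_2$ red. As in \cite{BP}, a
transition of $W$ is \emph{color-preserving} if its edges have the same
color, and \emph{color-switching} otherwise.

Let $Z$ be another $2$-factor of $K_n$. A vertex is \emph{regular} if
it is incident with one blue edge of $Z$ and with one red edge of $Z$.
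All other vertices are \emph{singular}. We define a transition system
$\tau(Z)$ of $W$ as follows. At a singular vertex we take the two
color-preserving transitions. At a regular vertex we pair each edge in
$Z$ with the edge of the other color that is not in $Z$.

\begin{proposition}\label{pro_count}
Let $Z$ be adjacent to both $F_1$ and $F_2$, and let $d$ be the number
of singular vertices. Then $\tau(Z)$ has at least $d/2+2$ closed
trails. At most two of them avoid the singular vertices.
\end{proposition}

\begin{proof}
Set $D_i=F_i\bigtriangleup Z$. Every edge of $W$ belongs to exactly one
of $D_1$, $D_2$. The edges of $Z\setminus W$, which we call
\emph{free}, belong to both. Let $f$ be the number of free edges and
let $k_i$ be the number of vertices of degree $4$ in $D_i$.

A vertex has \emph{type} $(a_1,a_2,b)$ if it is incident with $a_1$
blue, $a_2$ red and $b$ free edges of $Z$. It has degree $4$ in $D_i$
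exactly when $a_i=0$. Hence its contribution to $k_1+k_2-f$ is the
number of zeros among $a_1,a_2$, minus $b/2$. This equals
\[
\begin{array}{c|c|c|c|c}
\text{type} & (1,1,0) & (2,0,0),\ (0,2,0) & (1,0,1),\ (0,1,1) & (0,0,2)\\
\hline
\text{contribution} & 0 & 1 & 1/2 & 1
\end{array}
\]
and so $k_1+k_2-f\geq d/2$.

Define a multigraph $\Gamma$ whose nodes are the closed trails of the
natural system of $D_1$ and those of the natural system of $D_2$, the
two families being kept distinct. Every free edge joins the two nodes
that contain it. By Lemma \ref{lemma_trails}, $\Gamma$ has $k_1+k_2+2$
nodes and $f$ edges. In each component of $\Gamma$, the number of nodes
minus the number of edges is at most $1$. If the trails of a component
contain only free edges, then all its nodes have degree at least $3$,
and this difference is negative. Therefore at least
$k_1+k_2+2-f\geq d/2+2$ components contain an edge of $W$.

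We show that two edges forming a transition of $\tau(Z)$ at a vertex
$v$ belong to the same component. If $v$ is regular, they are the two
edges of $D_1$ at $v$ or the two edges of $D_2$ at $v$. Let $v$ be
singular. By symmetry it suffices to consider the two blue edges.
\begin{itemize}
\item If $a_1=0$, they form a natural transition of $D_1$.
\item If $a_1=2$, they form a natural transition of $D_2$.
\item If $a_1=1$, then $v$ has type $(1,0,1)$. The free edge at $v$ is
paired in $D_1$ with the blue edge not in $Z$, and in $D_2$ with the
blue edge in $Z$. Hence the blue edges lie in adjacent nodes of
$\Gamma$.
\end{itemize}
Thus every closed trail of $\tau(Z)$ stays in one component, and the
first assertion follows.

A closed trail of $\tau(Z)$ without singular vertices is contained in
$D_1$ or in $D_2$, and all its vertices have degree $2$ there. Since
$D_1$ and $D_2$ are connected, it is equal to one of them.
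\end{proof}

\section{Two Hamiltonian cycles with no common
neighbour.}\label{sec_example}

Take a blue cycle $(x_0,\ldots,x_{n-1})$ and a disjoint red cycle
$(y_0,\ldots,y_{n-1})$. Join the $x$-vertices to the $y$-vertices by a
perfect matching, whose edges are called \emph{spokes}. We obtain a
cubic graph $G$. Contracting the spokes gives a quartic multigraph $W$
on $n$ vertices, the union of a blue Hamiltonian cycle $F_1$ and a red
Hamiltonian cycle $F_2$. A closed trail of $W$ lifts to a closed walk
of $G$ that traverses a spoke at each color-switching transition and
nowhere else (see \cite{BP} for this correspondence).

We prescribe some of the spokes. Let $m=\lfloor n/40\rfloor$. For
$0\leq j<m$, the \emph{$j$-th block} consists of the vertices $x_i,y_i$
with $40j\leq i<40j+40$. For each of the two pairs
\[
(p,r)=(40j,\,40j),\qquad (p,r)=(40j+20,\,40j+21)
\]
we take the spokes
\[
x_py_r,\qquad x_{p+10}\,y_{r+1},\qquad x_{p+1}\,y_{r+10},\qquad
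x_{p+11}\,y_{r+11}.
\]
The edges $x_px_{p+1}$, $x_{p+10}x_{p+11}$, $y_ry_{r+1}$,
$y_{r+10}y_{r+11}$ then form a $4$-cycle of $W$ with alternating
colors, called a \emph{square}. Every block has two squares.

The vertices of $G$ not covered by the prescribed spokes are
\emph{loose}, and so are the spokes that will join them. Each of the
two cycles has $n-8m$ loose vertices, and these occur in runs of at
least $7$ consecutive vertices. The vertices that are not loose induce
disjoint $8$-cycles of $G$, one for each square.

The loose spokes are chosen by a switching argument of the kind used by
Erd\H{o}s and Sachs \cite{ES}.

\begin{lemma}\label{lemma_girth}
If $n$ is sufficiently large, the loose spokes can be chosen so that
none of them lies on a cycle of $G$ of length at most $2000$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least length of a cycle containing a loose spoke.
Choose the loose spokes so that $\lambda$ is maximum and, subject to
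this, the number of such cycles of length $\lambda$ is minimum. Suppose
that $\lambda\leq 2000$, and let $xy$ be a loose spoke on one of these
cycles. Since $G$ is cubic and $n$ is large, some loose spoke $x'y'$
has distance greater than $2000$ from $xy$. Replace $xy$, $x'y'$ by
$xy'$, $x'y$.

Consider a cycle containing a new spoke. If it contains a path of the
old graph from $\{x,y\}$ to $\{x',y'\}$, its length exceeds $2000$.
Otherwise it consists of both new spokes, a path from $x$ to $y$ and a
path from $x'$ to $y'$, and its length is at least $2\lambda$. So we
have destroyed a cycle of length $\lambda$ and created only longer
ones, contrary to our choice.
\end{proof}

From now on the spokes are as in Lemma \ref{lemma_girth}. Then $G$ has
no $4$-cycle, so $W$ is simple and $F_1$, $F_2$ are edge-disjoint
Hamiltonian cycles of $K_n$.

\begin{lemma}\label{lemma_short}
A closed trail of $W$ with at most $1000$ edges is a square or uses at
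least $6$ color-preserving transitions.
\end{lemma}

\begin{proof}
Let $H$ be the subgraph of $G$ traversed by the lift of the trail. It
is connected and has at most $2000$ edges, so every loose spoke in $H$
is a bridge of $H$. If $H$ has no loose vertex, the trail is a square.
Assume that $H$ has a loose vertex.

Every loose vertex $x$ of $H$ has both its colored edges in $H$.
Indeed, if the spoke at $x$ is not in $H$, these two edges form a
color-preserving transition of the trail. If the spoke is in $H$, the
closed walk traverses this bridge twice, so the trail uses all four
edges at the corresponding vertex of $W$.

Delete the loose spokes from $H$. Since they are bridges, some
component $H_0$ of the remaining graph contains a loose vertex and is
incident with at most one deleted spoke. By the previous paragraph,
$H_0$ contains a whole run of at least $7$ loose vertices. At least $6$
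of them have their spoke outside $H$, and they give $6$
color-preserving transitions.
\end{proof}

\begin{proposition}\label{pro_lower}
For sufficiently large $n$, the cycles $F_1$ and $F_2$ are at distance
at least $3$ in $\mathcal M_n$.
\end{proposition}

\begin{proof}
The natural system of $F_1\bigtriangleup F_2=W$ has two closed trails,
while $W$ has $n$ vertices of degree $4$. By Lemma \ref{lemma_trails},
$F_1$ and $F_2$ are not adjacent. Suppose that $Z$ is adjacent to both,
and let $d$ be the number of singular vertices.

Consider a block all of whose vertices contract to regular vertices.
Along its blue path the edges are alternately in $Z$ and not in $Z$,
and the same holds along its red path. Hence the four blue edges of its
squares are all in $Z$ or all outside $Z$. On the other hand, both red
edges of one square are in $Z$, and both red edges of the other square
are outside $Z$. So one of the two squares has exactly its blue edges
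or exactly its red edges in $Z$. This square is a closed trail of
$\tau(Z)$ without singular vertices.

By Proposition \ref{pro_count} there are at most two such blocks. A
vertex of $W$ corresponds to vertices of at most two blocks. Hence
$2d\geq m-2$, and
\begin{equation}\label{eq_lower}
d\geq \frac{n}{80}-\frac32.
\end{equation}

We now count the closed trails of $\tau(Z)$. At most $2n/1000$ of them
have more than $1000$ edges. Since $\tau(Z)$ has $2d$ color-preserving
transitions, at most $2d/6$ trails use $6$ or more of them. By Lemma
\ref{lemma_short}, the remaining trails are squares. They use only
color-switching transitions, so they avoid the singular vertices and
there are at most two of them. Proposition \ref{pro_count} gives
\[
\frac d2+2\leq \frac{n}{500}+\frac d3+2,
\]
that is, $d\leq 0.012\,n$. For $n>3000$ this contradicts
\eqref{eq_lower}.
\end{proof}

\section{Short paths between $2$-factors.}\label{sec_paths}

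In this section $V$ is the vertex set of $K_n$. For edge sets $A$ and
$B$, we write $A+B$ for the multigraph in which an edge of $A\cap B$ is
taken twice. A cycle of length $2$ is a \emph{digon}, and any other
cycle is \emph{long}.

All our steps are of the following kind. A $2$-factor $F'$ is obtained
from a $2$-factor $F$ by deleting a matching $R$ and then adding a
matching $A$ on the same vertices, and $R+A$ has exactly one long
cycle. Then $F\bigtriangleup F'=R\bigtriangleup A$ is that cycle, so
$F$ and $F'$ are adjacent by Lemma \ref{lemma_adjacency}.

\subsection{Joining paths into one cycle.}

The first lemma is a form of the argument behind the diameter of the
perfect matching polytope \cite{PR,RC}. The second one allows forbidden
edges.

\begin{lemma}\label{lemma_link}
Let $P$ and $Q$ be perfect matchings on a set $U$, $|U|\geq 4$. Every
pair $xy\notin P\cup Q$ belongs to a perfect matching $N$ on $U$ such
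that $P+N$ and $Q+N$ are Hamiltonian cycles on $U$.
\end{lemma}

\begin{proof}
If $|U|=4$, the perfect matching containing $xy$ differs from $P$ and
from $Q$, and this suffices. Let $|U|\geq 6$. Replace the edges $xx'$,
$yy'$ of $P$ by $x'y'$, and do the same in $Q$. We get two perfect
matchings on $U\setminus\{x,y\}$, and some pair lies in neither. Apply
induction to them and add $xy$.
\end{proof}

\begin{lemma}\label{lemma_forbidden}
Let $\Gamma$ and $\Gamma'$ be multigraphs of maximum degree at most
$2$, without long cycles, that have the same set $U$ of vertices of
degree $1$. Let $|U|\geq 62$ and let $H$ be a graph of maximum degree
at most $7$. There is a perfect matching $N$ on $U$, with no edge in
$H$, such that each of $\Gamma+N$ and $\Gamma'+N$ has exactly one long
cycle.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ pair the ends of the paths of $\Gamma$ and of
$\Gamma'$, respectively. Among the perfect matchings $N$ for which
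$P+N$ and $Q+N$ are Hamiltonian cycles on $U$, choose one with the
fewest edges in $H$. Suppose that an edge $e=xy$ of $N$ is in $H$.
Since $|N|\geq 31$, we can choose two further edges $e'$, $e''$ of $N$
so that no edge of $H$ joins two different edges among $e,e',e''$.

Delete $e,e',e''$ from $N$. Each of the two Hamiltonian cycles breaks
into three paths, and their ends define perfect matchings $P^*$, $Q^*$
on the six uncovered vertices. One of these vertices, $w\neq x,y$,
satisfies $xw\notin P^*\cup Q^*$. Apply Lemma \ref{lemma_link} to
$P^*$, $Q^*$ and $xw$, and add the three resulting edges to $N$. Both
Hamiltonian cycles are restored. The edge $e$ is no longer used, and
the only other edges of $H$ that can lie on the six vertices are $e'$
and $e''$. So we have fewer edges in $H$, a contradiction.
\end{proof}

\subsection{Arbitrary $2$-factors.}

Let $F_1$ and $F_2$ be any two $2$-factors. An edge or a cycle is
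\emph{common} if it belongs to both. On every odd cycle of $F_i$ we
will choose one vertex, its \emph{root}. We denote the set of roots of
$F_i$ by $B_i$. Note that $|B_i|\equiv n\pmod 2$ and $|B_i|\leq n/3$.

\begin{lemma}\label{lemma_roots}
The roots can be chosen so that:
\begin{enumerate}
\item[(i)] the two roots of a common odd cycle are consecutive on it;
\item[(ii)] a common edge that meets both $B_1$ and $B_2$ lies on a
common cycle;
\item[(iii)] if $n$ is odd, there are vertices
$u_1\in B_1\setminus B_2$ and $u_2\in B_2\setminus B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the common odd cycles choose the roots according to (i). The other
cycles are disjoint from these.

Call a vertex \emph{plain} if it is incident with at most one common
edge. For a plain vertex $v$, let $K(v)$ be the set of the two ends of
that edge, or $\emptyset$ if there is none. Set $K[v]=K(v)\cup\{v\}$.
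For plain $v,w$ we have $w\in K(v)$ if and only if $v\in K(w)$. We use
two observations.

First, for any plain $v$, a cycle of $F_1$ or $F_2$ that is not common
has a plain vertex outside $K[v]$. Indeed, it has an edge that is not
common. Both ends of this edge are plain, and they are not both in
$K[v]$.

Second, suppose that plain roots have been chosen on the odd cycles of
$F_1$ that are not common, and let $K$ be the union of their sets
$K(v)$. These sets lie on different cycles of $F_1$, so $K$ is the
vertex set of a matching contained in $F_2$. Hence every odd cycle of
$F_2$ has a vertex outside $K$. Condition (ii) holds whenever
$B_2\cap K=\emptyset$.

This proves the lemma when $n$ is even. It also proves it when there is
a common odd cycle, whose roots serve as $u_1,u_2$.

In the remaining case choose a plain root $u_1$ on an odd cycle of
$F_1$. Then choose a plain root $u_2\notin K[u_1]$ on an odd cycle of
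$F_2$, using the cycle of $F_2$ through $u_1$ if that cycle is odd.
Choose the other roots of $F_1$ plain and outside $K[u_2]$. Then
$u_2\notin K\cup B_1$. Finally choose the other roots of $F_2$ outside
$K$. We have $u_1\notin B_2$, because the cycle of $F_2$ through $u_1$
is even or has root $u_2$.
\end{proof}

Fix roots as in Lemma \ref{lemma_roots}. If $n$ is even, set
$V_1=V_2=V$ and $J=\emptyset$. If $n$ is odd, set
$V_i=V\setminus\{u_i\}$ and $J=\{u_1u_2\}$. For $i=1,2$, let
$A_i\subseteq F_i$ be a matching covering exactly $V\setminus B_i$, and
let $L_i$ be any perfect matching on $B_i\cap V_i$. An edge of $L_i$
joins different cycles of $F_i$, so it is not in $F_i$. The set
\[
P_i=A_i\cup L_i
\]
is a perfect matching on $V_i$.

\begin{lemma}\label{lemma_special}
There are matchings $S_i\subseteq F_i$, consisting of one edge at each
root in $B_i$, such that:
\begin{enumerate}
\item[(i)] $V(S_1)\subseteq V_2$ and $V(S_2)\subseteq V_1$;
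\item[(ii)] $S_1+P_2$ and $S_2+P_1$ have no long cycles;
\item[(iii)] $S_1\cap S_2=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a common odd cycle with roots $v_1\in B_1$ and $v_2\in B_2$, put
into $S_i$ the edge at $v_i$ other than $v_1v_2$. The edge put into
$S_1$ avoids $v_2$ and belongs to $A_2$, so it forms a digon of
$S_1+P_2$. The symmetric statement holds for $S_2$, and the two edges
are different.

We choose the remaining edges of $S_1$ one at a time. If $n$ is odd and
$u_2$ lies on an odd cycle of $F_1$ that is not common, we start with
that cycle. Its root is not $u_2$, and we take an edge at the root that
avoids $u_2$. No long cycle arises, since a long cycle needs two edges
of $S_1$ that are not in digons. At any other root $v$, the current
multigraph $S_1+P_2$ has a path component with end $v$. An edge $vw$
closes a cycle only if $w$ is the other end of this path. So one of the
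two edges of $F_1$ at $v$ can be added. We choose $S_2$ in the same
way.

An edge of $S_1\cap S_2$ would be a common edge meeting $B_1$ and
$B_2$. By Lemma \ref{lemma_roots} it would lie on a common odd cycle,
where the two chosen edges are different.
\end{proof}

\begin{proposition}\label{pro_four}
If $n\geq 200$, then $F_1$ and $F_2$ are at distance at most $4$.
\end{proposition}

\begin{proof}
Set $R_i=F_i\setminus(A_i\cup S_i)$ and $U_i=V_{3-i}\setminus V(S_i)$.
Then $|U_i|\geq n/3-1\geq 62$. The set $R_i$ is a matching. It covers
all vertices except the ends of the edges of $S_i$ that are not in
$B_i$.

Consider the multigraphs
\[
\Gamma_i=R_i+(L_i\cup J),\qquad \Gamma'_i=S_i+P_{3-i}.
\]
Both have maximum degree at most $2$, and $U_i$ is the set of vertices
of degree $1$ in each of them. By Lemma \ref{lemma_special},
$\Gamma'_i$ has no long cycle. The same holds for $\Gamma_i$. Indeed, a
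cycle of $\Gamma_i$ alternates between the matchings $R_i$ and
$L_i\cup J$, so all its vertices, except possibly $u_{3-i}$, are in
$B_i$. No edge of $R_i$ joins two vertices of $B_i$. Hence the cycle
contains only one edge of $R_i$ and is a digon.

Let $H=F_1\cup F_2\cup L_1\cup L_2\cup J$. Its maximum degree is at
most $6$. Apply Lemma \ref{lemma_forbidden} to $\Gamma_1$, $\Gamma'_1$
and $H$, obtaining a perfect matching $N_1$ on $U_1$. Then apply it to
$\Gamma_2$, $\Gamma'_2$ and $H\cup N_1$, obtaining a perfect matching
$N_2$ on $U_2$. The set $M_i=S_i\cup N_i$ is a perfect matching on
$V_{3-i}$. Define
\[
X_1=P_1\cup M_1\cup J,\qquad Z=M_1\cup M_2\cup J,\qquad
X_2=P_2\cup M_2\cup J.
\]
Each of these sets consists of a perfect matching on $V_1$, a perfect
matching on $V_2$, and $J$. The three parts are disjoint: the edge of
$J$ is contained in neither $V_1$ nor $V_2$, we have
$P_i\cap S_i=\emptyset$ and $S_1\cap S_2=\emptyset$, and the matchings
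$N_1$, $N_2$ avoid $H$ and each other. Hence $X_1$, $Z$, $X_2$ are
$2$-factors.

We obtain $X_i$ from $F_i$ by deleting $R_i$ and adding the matching
$L_i\cup J\cup N_i$. The sum of these two matchings is $\Gamma_i+N_i$.
We obtain $Z$ from $X_i$ by deleting $P_i$ and adding $M_{3-i}$, and
their sum is $\Gamma'_{3-i}+N_{3-i}$. Each of the four sums has exactly
one long cycle. Therefore consecutive terms of
$F_1,X_1,Z,X_2,F_2$ are adjacent.
\end{proof}

\subsection{Hamiltonian cycles of even length.}

\begin{proposition}\label{pro_three}
If $n\geq 200$ is even, then any two Hamiltonian cycles $F_1$, $F_2$ of
$K_n$ are at distance at most $3$ in $\mathcal M_n$.
\end{proposition}

\begin{proof}
Split $F_i$ into two perfect matchings $A_i$ and $R_i$. We first find a
set $S\subseteq A_2\setminus A_1$ with $|V(S)|\leq n/2$, and a perfect
matching $L$ on $V(S)$ disjoint from $S$, such that
\begin{itemize}
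\item $A_1+((A_2\setminus S)\cup L)$ has at most one long cycle;
\item $R_1+S$ and $R_2+L$ have no long cycles.
\end{itemize}
If $A_1+A_2$ has at most one long cycle, take $S=L=\emptyset$.

Otherwise form a bipartite multigraph whose nodes are the cycles of
$A_1+A_2$ and the cycles of $R_1+A_2$, digons included. Every edge of
$A_2$ joins the two nodes containing it. Its edges can be labelled $0$
and $1$ so that both labels occur at each node of degree at least $2$.
To see this, split every node into nodes of degree $2$ and at most one
of degree $1$, and label the resulting paths and even cycles
alternately. Let $S$ contain one edge of label $1$ from each long cycle
of $A_1+A_2$. Then $4\leq |V(S)|\leq n/2$. Every long cycle of
$R_1+A_2$ has an edge of label $0$, so $R_1+S$ has no long cycle.

The edges of $R_2$ inside $V(S)$ do not cover $V(S)$, because $F_2$ is
connected and $V(S)\neq V$. Extend them to a perfect matching $Q$ on
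$V(S)$. By Lemma \ref{lemma_link} there is a perfect matching $L$ on
$V(S)$ such that $S+L$ and $Q+L$ are Hamiltonian cycles on $V(S)$. The
first property implies that $L$ joins the long cycles of $A_1+A_2$,
opened at the edges of $S$, into one cycle. The second implies that
$R_2+L$ has no cycle. So $S$ and $L$ are as required.

Apply Lemma \ref{lemma_forbidden} to $R_1+S$, $R_2+L$ and
$H=F_1\cup F_2$. We obtain a perfect matching $N$ on
$V\setminus V(S)$. The sets
\[
X=A_1\cup S\cup N,\qquad Y=A_2\cup L\cup N
\]
are $2$-factors. We pass from $F_1$ to $X$ by replacing $R_1$ with
$S\cup N$, from $X$ to $Y$ by replacing $A_1$ with
$(A_2\setminus S)\cup L$, and from $Y$ to $F_2$ by replacing $L\cup N$
with $R_2$. In each case the sum of the two matchings has at most one
long cycle. Hence consecutive terms of $F_1,X,Y,F_2$ are equal or
adjacent.
\end{proof}

\section{Proof of the main theorem; further
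problems.}\label{sec_final}

\begin{proof}[Proof of Theorem~{\rm\ref{th_main}}]
Parts (a), (b) and (c) are Propositions \ref{pro_lower}, \ref{pro_four}
and \ref{pro_three}, respectively. By (a) and (b), the diameter of
$\mathcal M_n$ is $3$ or $4$ for all sufficiently large $n$.
\end{proof}

Part (a) does not contradict the conjecture of Gr\"otschel and Padberg,
since two Hamiltonian cycles may be adjacent in the travelling salesman
polytope without being adjacent in $\mathcal M_n$. It shows that every
proof of the conjecture has to use such pairs.

Two problems remain. The first is to decide between the values $3$ and
$4$. The odd cycles are the main obstacle to extending Proposition
\ref{pro_three}, and we do not know whether three steps suffice for
$2$-factors that have both many triangles and many longer cycles. The
second is to find the least $n$ for which the diameter of
$\mathcal M_n$ exceeds $2$. The value coming from Lemma
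\ref{lemma_girth} is very large, and we have not tried to reduce it.

\begin{thebibliography}{9}

\bibitem{BR} M.~L. Balinski, A. Russakoff, On the assignment polytope,
\emph{SIAM Rev.} 16 (1974), 516--525.

\bibitem{BP} S. Bonvicini, T. Pisanski, A novel characterization of
cubic Hamiltonian graphs via the associated quartic graphs, \emph{Ars
Math. Contemp.} 12 (2017), 1--24.

\bibitem{ES} P. Erd\H{o}s, H. Sachs, Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z.
Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963),
251--257.

\bibitem{GP} M. Gr\"otschel, M.~W. Padberg, Polyhedral theory, in:
E.~L. Lawler et al. (eds.), \emph{The Traveling Salesman Problem},
Wiley, Chichester, 1985, 251--305.

\bibitem{PR} M.~W. Padberg, M.~R. Rao, The travelling salesman problem
and a class of polyhedra of diameter two, \emph{Math. Programming} 7
(1974), 32--45.

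\bibitem{Ri} F.~J. Rispoli, The monotonic diameter of the perfect
$2$-matching polytope, \emph{SIAM J. Optim.} 4 (1994), 455--460.

\bibitem{RC} F.~J. Rispoli, S. Cosares, A bound of $4$ for the diameter
of the symmetric traveling salesman polytope, \emph{SIAM J. Discrete
Math.} 11 (1998), 373--380.

\end{thebibliography}

\end{document}
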